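\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cX}{{\mathcal{X}}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\UT}{UT}

\begin{document}

\title{The symplectic Torelli groups of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated nilpotent group embeds in the
symplectic Torelli group of a closed symplectic toric manifold, and that
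these are exactly the finitely generated subgroups whose elements can be
distinguished up to homotopy. We also show that every symplectic toric
manifold of dimension at least six acquires a Torelli class of infinite
order after finitely many arbitrarily small toric blow-ups. Thus the
question of McDuff and Salamon whether these groups are trivial has a
negative answer for a dense set of Delzant polytopes in each dimension at
least three.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension
$2n$ with an effective Hamiltonian action of an $n$-dimensional torus. We
call $M$ a \emph{toric manifold}. We study its \emph{symplectic Torelli
group} $\cT(M)$, the subgroup of $\pi_0\Symp(M,\omega)$ which acts
trivially on integral homology. McDuff and Salamon \cite[Ch.~14]{MS} asked
whether this group is always trivial.

In dimension four the answer is yes. This follows from work of
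Gromov~\cite{Gr85} and of Abreu and McDuff~\cite{AM} for the projective
plane and the rational ruled surfaces, and Li, Li, and Wu~\cite{LLW} proved
it for all toric four-manifolds.

Several familiar sources of mapping classes of infinite order are absent
in higher dimensions. The complex automorphism group of a toric manifold
has finitely many components. The infinite smooth Torelli groups of simply
connected K\"ahler manifolds found by Kreck and Su~\cite{KS} are detected
in odd cohomology, which a toric manifold does not have. One may twist a
product $B\times X$ of toric manifolds by a map from $B$ to a compact
connected Lie group acting on $X$. We claim no novelty for examples of that
kind. They have finite order, as $B$ has only even-dimensional cells and
the even homotopy groups of such a Lie group are finite.

Our main result determines which groups can be found in $\cT(M)$ by
homotopy theory. Write $\cE(M)$ for the group of homotopy classes of
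self-homotopy equivalences of $M$. We say that a subgroup of $\cT(M)$ is
\emph{visible} if it maps injectively to $\cE(M)$. The nontrivial elements
of a visible subgroup are thus not even homotopic to the identity.

\begin{thm}\label{T:main}
A finitely generated group is isomorphic to a visible subgroup of $\cT(M)$
for some toric manifold $M$ if and only if it is nilpotent.
\end{thm}

The manifolds we use for Theorem~\ref{T:main} are products, but infinite
Torelli groups also occur near every toric manifold of dimension at least
six.

\begin{thm}\label{T:dense}
Every toric manifold of dimension $2n\geq 6$ has a sequence of $n+2$ toric
blow-ups, which may be taken arbitrarily small, for which the Torelli group
of the resulting toric manifold has a visible infinite cyclic subgroup.
\end{thm}

A toric manifold has only finitely many $n$-dimensional tori of Hamiltonian
symmetries up to conjugation by symplectomorphisms when $n=2$~\cite{KKP},
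and also when $[\omega]$ is integral~\cite{Mc11}. The corresponding
statement for conjugation within the Hamiltonian group fails.

\begin{cor}\label{C:tori}
If $M$ is one of the manifolds produced by Theorem~$\ref{T:dense}$, then
$\Ham(M)$ has infinitely many conjugacy classes of $n$-dimensional tori.
\end{cor}

All of our symplectomorphisms come from moving the center of a blow-up. If
$X$ is a small blow-up of $Y$ at a point, then moving the point gives a map
$\Omega Y\to\Symp(X)$, an analog of Birman's point-pushing map for
surfaces. K\c{e}dra~\cite{Ke} and McDuff~\cite{Mc08} used this construction
to study the homotopy groups of $\Symp(X)$. We bound its kernel on higher
homotopy groups in terms of the Pontryagin ring of $\Omega Y$, and we turn
the surviving classes into Torelli classes of a product $B\times X$. The
combinatorics of the moment polytope of $Y$ then allows us to prescribe
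their commutators.

Section~\ref{S:toric} collects the facts we need about toric manifolds. In
Section~\ref{S:point} we study the point-pushing map, and we prove
Theorem~\ref{T:main} in Section~\ref{S:unitriangular}. In
Section~\ref{S:sphere} we move an invariant sphere instead of a point and
prove Theorem~\ref{T:dense} and Corollary~\ref{C:tori}. In
Section~\ref{S:ex} we work out the first construction in dimension six,
where it gives a visible subgroup $\Z^5$ for the product of $\P^1$ with the
del Pezzo surface of degree six.

\section{Toric manifolds and their blow-ups}\label{S:toric}

By Delzant's theorem~\cite{De}, toric manifolds $M_P$ correspond to Delzant
polytopes
\[
 P\ =\ \{x\in\R^n\mid \ell_j(x)\geq0\mbox{ for }j=1,\dotsc,N\}\,.
\]
Here there is one affine function $\ell_j$ for each facet $F_j$, and its
linear part is primitive and integral. The \emph{nerve} $K_P$ is the
simplicial complex of those $\sigma\subset\{1,\dotsc,N\}$ for which the
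face $F_\sigma:=\bigcap_{j\in\sigma}F_j$ is nonempty. For any simplicial
complex $K$ on $\{1,\dotsc,N\}$, set
\[
 U_K\ :=\ \{z\in\C^N\mid \{j\mid z_j=0\}\in K\}\,,
\]
and let $Z_P$ be the set of $z\in\C^N$ for which there is an $x\in P$ with
$|z_j|^2=\ell_j(x)$ for all $j$. We also regard $\ell_j$ as the function
$|z_j|^2$ on $Z_P$. The following facts are standard; see~\cite{BP,De}.

\begin{enumerate}
\item[(a)] The manifold $Z_P$ is $2$-connected, its inclusion in $U_{K_P}$
is a homotopy equivalence, and it is a principal $(S^1)^{N-n}$-bundle over
$M_P$. Consequently $\Omega M_P\simeq\Omega Z_P\times(S^1)^{N-n}$, and the
map $\Omega Z_P\to\Omega M_P$ is injective on homology.

\item[(b)] The manifold $M_P$ is simply connected. Its integral cohomology
is torsion-free and is generated by the degree two classes dual to the
divisors lying over the facets. The product of the classes of facets with
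empty intersection is zero.

\item[(c)] If $\sigma\in K_P$ has at least two elements and $\epsilon>0$ is
small, then the inequality $\sum_{j\in\sigma}\ell_j\geq\epsilon$ cuts out a
Delzant polytope in $P$. Its toric manifold is the \emph{toric blow-up} of
$M_P$ along the submanifold lying over $F_\sigma$. A set of old facets
meets in the new polytope if and only if it belongs to $K_P$ and does not
contain $\sigma$.
\end{enumerate}

Let $Y$ be a simply connected space and $R$ a field. For
$\alpha\in\pi_k(Y)$, write $\tilde\alpha\in\pi_{k-1}(\Omega Y)$ for its
adjoint and $\bar\alpha\in H_{k-1}(\Omega Y;R)$ for the Hurewicz image of
$\tilde\alpha$. Up to sign, the Whitehead product $[\alpha,\gamma]$ is
adjoint to the Samelson product of $\tilde\alpha$ and $\tilde\gamma$, whose
Hurewicz image is the graded commutator $[\bar\alpha,\bar\gamma]$ in the
Pontryagin ring \cite[Ch.~X]{Wh}. In a group, we set
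$[x,y]=xyx^{-1}y^{-1}$.

\section{Moving a blown-up point}\label{S:point}

We first pass from families of symplectomorphisms to Torelli classes of a
product. We then produce such families from a blow-up and give a criterion
for them to be nontrivial.

\subsection{Families of symplectomorphisms}

Let $(B,\sigma)$ and $(X,\omega)$ be toric manifolds, and let $G$ be the
identity component of $\Symp(X,\omega)$. Each class in the group $[B,G]$ of
homotopy classes of maps has a smooth representative $g$, unique up to
smooth homotopy. This defines a diffeomorphism
\[
 \Phi_g\colon B\times X\to B\times X\,,\qquad \Phi_g(b,x)\ =\ (b,g(b)x)\,.
\]
For $\lambda>0$, let $M_\lambda$ be the toric manifold
$(B\times X,\lambda\sigma+\omega)$. The next statement combines the
standard arguments of Thurston and Moser \cite[Chs.~3 and~6]{MS}.

\begin{prop}\label{P:fibered}
Let $\rho\colon\Gamma\to[B,G]$ be a homomorphism from a finitely presented
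group. For all sufficiently large $\lambda$ there is a homomorphism
$\Gamma\to\cT(M_\lambda)$ which takes each $\gamma$ to the class of a
symplectomorphism smoothly isotopic to $\Phi_{\rho(\gamma)}$.
\end{prop}

\begin{proof}
We first check that $\Phi_g$ acts trivially on cohomology. It fixes
$H^*(B)$, and for $x\in H^2(X)$ we have $\Phi_g^*x=x+u$ with $u\in H^2(B)$.
Choose $j$ with $x^j\neq0$ and $x^{j+1}=0$. The component of
$(x+u)^{j+1}=0$ in $H^2(B)\otimes H^{2j}(X)$ is $(j+1)ux^j$, so $u=0$. By
(b), $\Phi_g^*$ is the identity.

Let $\cA$ be the affine space of closed $2$-forms on $B\times X$ which are
cohomologous to $\omega$ and restrict to $\omega$ on each fiber
$\{b\}\times X$. Let $\cA_\lambda\subset\cA$ consist of those $\theta$ for
which $\lambda\sigma+\theta$ is nondegenerate. Both sets are preserved by
every $\Phi_g$. The top power of $\lambda\sigma+\theta$ is a polynomial in
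$\lambda$ whose leading coefficient is a volume form independent of
$\theta$. Thus every compact subset of $\cA$ lies in $\cA_\lambda$ for all
large $\lambda$.

Consider pairs $(\Phi,\theta_t)$, where $\Phi=\Phi_g$ for some $g$ and
$\theta_t$ is a path in $\cA_\lambda$ from $\omega$ to $\Phi^*\omega$.
Their deformation classes form a group $\Pi_\lambda$. The product of
$(\Phi,\theta_t)$ and $(\Phi',\theta'_t)$ consists of $\Phi\Phi'$ and the
path $\theta'_t$ followed by $\Phi'^*\theta_t$.

Given a pair, Moser's theorem provides an isotopy $\psi_t$ starting at the
identity with $\psi_t^*(\lambda\sigma+\theta_t)=\lambda\sigma+\omega$. Then
$\Phi\psi_1$ is a symplectomorphism. Two such isotopies differ by a
symplectic isotopy, and they may be chosen continuously in families, so we
obtain a map $\Pi_\lambda\to\cT(M_\lambda)$. This is a homomorphism. Indeed,
for a product we may use the isotopy $\psi'_t$ followed by
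$\Phi'^{-1}\psi_t\Phi'\psi'_1$, which gives $\Phi\psi_1\Phi'\psi'_1$.

Now fix a finite presentation of $\Gamma$. To each generator, assign a
representative $\Phi$ of its image under $\rho$, together with the segment
from $\omega$ to $\Phi^*\omega$. Evaluating a relator on these pairs gives
a pair $(\Phi_g,\theta_t)$ with $g$ null-homotopic. As $\cA$ is convex,
this pair deforms to the trivial pair if we allow paths in $\cA$. The
finitely many segments and deformations involve only a compact subset of
$\cA$. For large $\lambda$ they lie in $\cA_\lambda$, and they define a
homomorphism $\Gamma\to\Pi_\lambda$.
\end{proof}

\subsection{The universal blow-up}\label{S:universal}

Let $Y$ be a toric manifold of dimension at least four with a torus-fixed
point $y_0$, and give $Y$ an invariant compatible metric. The exponential
map, corrected by Moser's argument, gives a Darboux ball centered at each
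$y\in Y$ which depends smoothly and equivariantly on $y$. Blowing up these
balls by the same small amount gives a bundle $\cX\to Y$. Its fiber $X$
over $y_0$ is a toric blow-up of $Y$. The class of the symplectic form on
the fibers is locally constant and $Y$ is simply connected, so the
structure group of $\cX$ reduces to $G$. Looping the classifying map gives
a map of $H$-spaces
\[
 \partial\ \colon\ \Omega Y\ \longrightarrow\ G\,.
\]
For $\alpha\in\pi_k(Y)$, the class $\partial\tilde\alpha$ is the clutching
function of $\alpha^*\cX$.

The exceptional divisors form the subbundle $\P(TY)\subset\cX$. There is a
blow-down map $\beta\colon\cX\to Y$ which, on the fiber over $y$, is the
identity outside a small ball and sends a neighborhood of the exceptional
divisor to $y$. Let $\pi\colon X\to Y$ be its restriction to $X$.

\begin{thm}\label{T:detect}
Let $k\geq3$ be odd, let $B$ be a product of $(k-1)/2$ two-spheres, and let
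$q\colon B\to S^{k-1}$ have degree one. Let $\alpha\in\pi_k(Y)$ be a class
for which $\alpha^*TY$ has a nowhere zero section, and set
$g=\partial\tilde\alpha\circ q$. If $\Phi_g$ is homotopic to the identity,
then
\[
 [\bar\alpha,\bar\gamma]\ =\ 0\qquad\mbox{in }H_*(\Omega Y;R)
\]
for every field $R$ and every $\gamma\in\pi_*(Y)$ which is represented by a
sphere missing $y_0$.
\end{thm}

\begin{proof}
Let $\aut(X)$ be the monoid of self-maps of $X$ homotopic to the identity.
Projecting a homotopy from $\Phi_g$ to the identity onto $X$ shows that $g$
is null-homotopic as a map to $\aut(X)$. This monoid is weakly equivalent
to a loop space. The suspension of $q$ has a right homotopy inverse, as the
suspension of $B$ is a wedge of spheres. It follows that
$\partial\tilde\alpha$ vanishes in $\pi_{k-1}(\aut(X))$. Hence there is a
fiber homotopy equivalence $\alpha^*\cX\simeq S^k\times X$ which is
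homotopic to the identity on the fiber over the base point. We use it to
write
\[
 \pi_*(\alpha^*\cX)\ =\ \pi_*(S^k)\oplus\pi_*(X)\,.
\]

We claim that there is a map $j\colon S^k\times\P^1\to\alpha^*\cX$ over
$S^k$ which sends each $\P^1$ to a line in the exceptional divisor, provided
that $\alpha^*TY$ contains a trivial complex subbundle of rank two. Indeed,
we projectivize that subbundle. To get by with one section $v$, we use the
following substitute for $j$. Let $E\subset X$ be the exceptional divisor
and let $e\in\pi_2(E)$ be the class of a line. The section $v$ defines a
class $[v]\in\pi_k(\P(\alpha^*TY))$. The bundle $\P(\alpha^*TY)\to S^k$
has a section, so the Whitehead product of $[v]$ with $e$ comes from a
class $\nu\in\pi_{k+1}(E)$.

In $\pi_k(\alpha^*\cX)$ we have $[v]=(\iota,s)$, where $\iota$ is the
identity of $S^k$ and $s\in\pi_k(X)$. Projecting to $X$ gives
\begin{equation}\label{E:se}
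 [s,e]\ =\ \nu\qquad\mbox{in }\pi_{k+1}(X)\,.
\end{equation}
Since $\beta$ agrees with the bundle projection on $\P(TY)$, we also have
\begin{equation}\label{E:alpha}
 \alpha\ =\ \beta_*(\iota,0)+\pi_*s\,.
\end{equation}

We show that $u:=\overline{\pi_*s}$ is zero. The map $\pi$ is constant on a
neighborhood of $E$, and the class dual to $E$ is represented by a map
$X\to\P^\infty$ which is constant outside this neighborhood. Together they
give a map $f\colon X\to Y\vee\P^\infty$. It takes $E$ into $\P^\infty$, so
$f_*\nu=0$. The Pontryagin ring of the loop space of a wedge of simply
connected complexes is the free product of the rings of the summands, as
one sees from the Adams--Hilton model~\cite{AH}. Thus
\[
 H_*(\Omega(Y\vee\P^\infty);R)\ =\ H_*(\Omega Y;R)\,*\,R[\xi]/(\xi^2)\,,
\]
where $\xi=\overline{f_*e}$ has degree one. Grade this ring by the number
of occurrences of $\xi$. The component of $\overline{f_*s}$ with no $\xi$
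is $u$. By \eqref{E:se}, $\overline{f_*s}$ commutes with $\xi$, and so
$u\xi=\xi u$. As $u$ has positive degree, these two words lie in different
summands of the free product. Therefore $u=0$.

By \eqref{E:alpha}, $\bar\alpha=\overline{\beta_*(\iota,0)}$. A sphere
missing $y_0$ may be pushed off a ball about $y_0$, so
$\gamma=\beta_*(0,\gamma')$ for some $\gamma'\in\pi_*(X)$. The Whitehead
product of $(\iota,0)$ and $(0,\gamma')$ vanishes in $S^k\times X$, and the
theorem follows.
\end{proof}

\section{Unitriangular groups}\label{S:unitriangular}

Throughout this section, either $\Lambda=\Z$ and $R=\Q$, or else
$\Lambda=R=\Z/p$ for a prime $p$. Write $\UT_{m+1}(\Lambda)$ for the group
of upper triangular matrices of size $m+1$ over $\Lambda$ with ones on the
diagonal. We realize this group using Proposition~\ref{P:fibered} and
Theorem~\ref{T:detect}.

\subsection{A sphere of prescribed order}

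The idea that torsion in a full subcomplex of the nerve gives torsion in
$Z_P$ is due to Bosio and Meersseman~\cite{BM}. We need a version in which
the torsion class is spherical and is detected near one facet.

\begin{prop}\label{P:block}
There are a Delzant polytope $P_0$ with a facet $\{\ell=0\}$, an odd
integer $k\geq3$, and classes $a\in\pi_k(Z_{P_0})$ and
$\eta\in H^k(Z_{P_0};R)$ such that
\begin{enumerate}
\item $a$ generates a subgroup isomorphic to $\Lambda$ and
$\langle\eta,a\rangle=1$, and
\item $\eta$ restricts to zero on the open set
$\{\ell>0\}\subset Z_{P_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
When $\Lambda=\Z$, let $P_0$ be an interval. Then $Z_{P_0}=S^3$ and
$\{\ell>0\}$ is an open solid torus, so the fundamental classes will do.

When $\Lambda=\Z/p$, let $L$ be a triangulation of the Moore space
$S^1\cup_pD^2$ with vertices $1,\dotsc,v$. Subdividing an edge if
necessary, we may assume that $v$ is odd. Let $K$ be the complex on
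$\{0,\dotsc,v\}$ whose minimal non-faces are the sets $\{0\}\cup\sigma$,
for $\sigma$ a minimal non-face of $L$. Then
\[
 U_K\ =\ (\C^*\times\C^v)\cup(\C\times U_L)\ \simeq\ S^1*U_L\ \simeq\
 \Sigma^2U_L\,.
\]
Bahri, Bendersky, Cohen, and Gitler~\cite{BBCG} proved that $\Sigma U_L$ is
homotopy equivalent to the wedge of the spaces $\Sigma^{|I|+2}|L_I|$, where
$I$ runs over the non-faces of $L$ and $L_I$ is the full subcomplex on $I$.
Thus the Moore space $\Sigma^{v+3}|L|=S^k\cup_pD^{k+1}$, with $k=v+4$, is a
homotopy retract of $U_K$. Its bottom cell gives classes $a$ and $\eta$ on
$U_K$ satisfying (1). The class $\eta$ vanishes on
$\{z_0\neq0\}=\C^*\times\C^v$, as $k>1$.

Start with the cube $[0,1]^{v+1}$, and label its facets through the origin
by $0,\dotsc,v$. Blow up in turn the faces indexed by the minimal non-faces
of $K$. None of these sets contains another, so by (c) each face is still
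present when its turn comes. The nerve of the resulting polytope $P_0$
contains $K$ as a full subcomplex. The coordinate projection
$U_{K_{P_0}}\to U_K$ then has a section, obtained by setting the remaining
coordinates equal to $1$. Push $a$ forward along the section, pull $\eta$
back along the projection, and apply (a). The facet labeled $0$ satisfies
(2).
\end{proof}

\subsection{Prescribing commutators}

Fix $m\geq1$ and set $Z_0:=Z_{P_0}$. Number the factors of $P_0^{m+1}$ from
$0$ to $m$, and let $\ell^{(i)}$ be the function $\ell$ on the $i$th
factor. Let $P\subset P_0^{m+1}$ be defined by
\[
 \ell^{(i-1)}+\ell^{(i)}\ \geq\ \epsilon_i\qquad\mbox{for }i=1,\dotsc,m\,.
\]
If each $\epsilon_i>0$ is small enough, given its predecessors, then $P$ is
obtained by $m$ toric blow-ups and is Delzant. We have
\[
 Z\ :=\ Z_P\ =\ \{(z_0,\dotsc,z_m;w)\in Z_0^{m+1}\times\C^m\mid
   |w_i|^2=\ell(z_{i-1})+\ell(z_i)-\epsilon_i\}\,.
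\]
We may assume that there is a base point $*\in Z_0$ with
$\ell(*)>\epsilon_i$ for all $i$. Define $\iota_i\colon Z_0\to Z$ by
letting $z_i$ vary, setting the other $z_j$ equal to $*$, and taking every
$w_j$ to be real and positive. When $|i-j|\geq2$, no equation for $Z$
involves both $z_i$ and $z_j$, so the same rule extends $\iota_i$ and
$\iota_j$ to a map
\begin{equation}\label{E:commute}
 Z_0\times Z_0\ \longrightarrow\ Z\,.
\end{equation}
Set $a_i:=(\iota_i)_*a\in\pi_k(Z)$. By \eqref{E:commute}, the Whitehead
product $[a_i,a_j]$ vanishes when $|i-j|\geq2$. Consecutive classes behave
differently.

\begin{prop}\label{P:bracket}
The iterated commutator
$[\bar a_0,[\bar a_1,\dotsc,[\bar a_{m-1},\bar a_m]\dotsb]]$ is nonzero in
$H_*(\Omega Z;R)$.
\end{prop}

\begin{proof}
Let $O_i\subset Z$ be the open set where $\ell(z_i)>0$, so that
$O_{i-1}\cup O_i=Z$. Let $A$ be the algebra of $R$-valued cochains on those
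singular simplices which, for every $i$, lie in $O_{i-1}$ or in $O_i$.
These are the small simplices of an open cover, so $A$ is quasi-isomorphic
to the singular cochain algebra. Represent $\eta$ by a cocycle which
vanishes on simplices in $\{\ell>0\}$, and let $\eta_i\in A$ be its
pullback along the coordinate $z_i$. Then
\[
 \eta_{i-1}\cup\eta_i\ =\ 0\qquad\mbox{and}\qquad
 \langle\eta_i,a_j\rangle\ =\ \delta_{ij}\,.
\]

By Adams' theorem~\cite{Ad}, the cohomology of the bar construction on $A$
is isomorphic as a coalgebra to $H^*(\Omega Z;R)$, and a word $[\eta_i]$ of
length one corresponds to the cohomology suspension of $\eta_i$. For
$0\leq i<j\leq m+1$, the word
\[
 c_{ij}\ :=\ [\eta_i|\eta_{i+1}|\dotsb|\eta_{j-1}]
\]
is a cocycle, as consecutive letters have product zero. It has even degree
$(j-i)(k-1)$. Put $c_{ii}=1$ and $c_{ij}=0$ for $i>j$. The coproduct is
deconcatenation, so it takes $c_{ij}$ to $\sum_lc_{il}\otimes c_{lj}$.
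Therefore $x\mapsto(\langle c_{ij},x\rangle)_{ij}$ is a homomorphism from
the Pontryagin ring to a ring of matrices. By degree, it takes $\bar a_i$
to the matrix unit $\pm E_{i,i+1}$. It thus takes the iterated commutator
to $\pm E_{0,m+1}\neq0$.
\end{proof}

Let $\alpha\in\pi_{m(k-1)+1}(Z)$ be adjoint to the iterated Samelson
product
\[
 \langle\tilde a_1,\langle\tilde a_2,\dotsc,
 \langle\tilde a_{m-1},\tilde a_m\rangle\dotsb\rangle\rangle\,,
\]
so that $\alpha=a_1$ when $m=1$. Proposition~\ref{P:bracket} says that
$[\bar a_0,\bar\alpha]\neq0$. Set $S:=(S^{k-1})^m$, and let
$q_S\colon S\to S^{m(k-1)}$ be the projection to the smash product. Groups
of maps from such a product to a loop space were studied by
Cohen~\cite{Co}.

\begin{prop}\label{P:UT}
There is a homomorphism $\UT_{m+1}(\Lambda)\to[S,\Omega Z]$ which takes the
elementary matrix $e_{1,m+1}$ to $\tilde\alpha\circ q_S$.
\end{prop}

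\begin{proof}
The group $\UT_{m+1}(\Lambda)$ is presented by the elementary matrices
$e_{ij}$, for $1\leq i<j\leq m+1$, subject to
\[
 [e_{ij},e_{jl}]=e_{il}\,,\qquad
 [e_{ij},e_{hl}]=1\quad\mbox{if $j\neq h$ and $i\neq l$}\,,
\]
together with $e_{ij}^p=1$ when $\Lambda=\Z/p$. Let $g_i\in[S,\Omega Z]$ be
the composition of the $i$th projection with $\tilde a_i$. Define
$g_{i,i+1}:=g_i$ and $g_{ij}:=[g_i,g_{i+1,j}]$ for $j>i+1$. By the
definition of the Samelson product, $g_{1,m+1}=\tilde\alpha\circ q_S$. We
check that the $g_{ij}$ satisfy the relations.

Let $S_r\subset S$ be the set where the $r$th coordinate is the base point,
and let $N_r$ be the kernel of the restriction
$[S,\Omega Z]\to[S_r,\Omega Z]$. This normal subgroup is the image of
$[S/S_r,\Omega Z]$, so it is abelian, as $S/S_r$ is a suspension. It
contains $g_r$, and hence it contains $g_{ij}$ whenever $i\leq r<j$.

Suppose that $j\neq h$ and $i\neq l$. If the intervals $[i,j-1]$ and
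$[h,l-1]$ meet, then $g_{ij}$ and $g_{hl}$ lie in a common $N_r$ and
commute. Otherwise the intervals are at distance at least two, and these
elements commute because \eqref{E:commute} shows that $g_r$ and $g_{r'}$
commute for $|r-r'|\geq2$.

We prove that $[g_{ij},g_{jl}]=g_{il}$ by induction on $j-i$, the case
$j=i+1$ being the definition. For $j>i+1$, set $x=g_i$, $y=g_{i+1,j}$, and
$z=g_{jl}$. Then $x$ commutes with $z$, and $y\in N_{i+1}$. Writing
$N_{i+1}$ additively, as a module under conjugation, we get
\[
 [[x,y],z]\ =\ (1-z)(x-1)y\ =\ (x-1)(1-z)y\ =\ [x,[y,z]]\,,
\]
and the last term is $[g_i,g_{i+1,l}]=g_{il}$ by induction. Finally, in
$N_{j-1}$ we have $g_{ij}=(g_i-1)\dotsb(g_{j-2}-1)g_{j-1}$. Thus
$g_{ij}^p=1$ if $pa=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Dror and Zabrodsky~\cite{DZ} proved that the self-equivalences of a simply
connected finite complex which act trivially on integral homology form a
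nilpotent subgroup of $\cE$. Thus every visible subgroup is nilpotent.

For the converse, we first treat $\Gamma=\UT_{m+1}(\Lambda)$. Set
$Y:=M_P\times S^2$. Map $Z$ to $Y$ by the projection to $M_P$ and a
constant map to $S^2$, and use the same names for the images of $a_0$ and
$\alpha$. The second factor gives a nowhere zero section of $TY$ over any
multiple of $\alpha$. Moving in that factor shows that $a_0$ is represented
by a sphere missing a given fixed point $y_0$. By (a), we still have
$[\bar a_0,\bar\alpha]\neq0$ in $H_*(\Omega Y;R)$.

Let $X$ be a small toric blow-up of $Y$ at $y_0$, as in
Section~\ref{S:universal}. Let $B$ be a product of $m(k-1)/2$ two-spheres,
which has a map of degree one to $S$. Proposition~\ref{P:UT} gives a
homomorphism
\[
 \Gamma\ \longrightarrow\ [S,\Omega Z]\ \longrightarrow\ [B,\Omega Y]\
 \xrightarrow{\ \partial\ }\ [B,G]\,,
\]
and Proposition~\ref{P:fibered} then gives a homomorphism
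$\Gamma\to\cT(M_\lambda)$ for large $\lambda$.

Suppose that the composition $\Gamma\to\cE(M_\lambda)$ is not injective. A
nontrivial normal subgroup of a nilpotent group meets the center, so the
kernel contains $e_{1,m+1}^c$ for some integer $c$ which is nonzero in
$\Lambda$. Applying Theorem~\ref{T:detect} to $c\alpha$ gives
$c\,[\bar\alpha,\bar a_0]=0$, a contradiction. Thus $\Gamma$ embeds as a
visible subgroup.

If $\Gamma$ and $\Gamma'$ are visible for $M$ and $M'$, then
$\Gamma\times\Gamma'$ is visible for $M\times M'$, as a homotopy from a
product map to the identity may be restricted and projected to either
factor. It remains to embed an arbitrary finitely generated nilpotent group
$\Gamma$ in a finite product of groups $\UT_{m+1}(\Lambda)$. We use some
classical facts, for which see~\cite{Se}. The torsion subgroup $\Gamma_0$
is finite and $\Gamma$ is residually finite, so $\Gamma$ embeds in the
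product of $\Gamma/\Gamma_0$ and a finite nilpotent group. The torsion-free
group $\Gamma/\Gamma_0$ embeds in some $\UT_{m+1}(\Z)$. The finite group is
a product of $p$-groups, and the regular representation embeds each of
these in some $\UT_{m+1}(\Z/p)$. This proves
Theorem~\ref{T:main}.\hfill\qed

\section{Moving a blown-up sphere}\label{S:sphere}

A general toric manifold has no product structure for
Theorem~\ref{T:detect} to use. We instead detect a mapping class by a
Massey product in its mapping torus. The invariant below is a variant of
the Bianchi--Massey tensor of Crowley and Nordstr\"om~\cite{CN}. Massey
products in symplectic blow-ups were studied by Babenko and
Taimanov~\cite{BT}. In this section cohomology has real coefficients, and
we use the same letter for a closed form and its class.

\subsection{A numerical Massey product}

Let $W$ be a closed oriented manifold of dimension $2n+1$. Suppose that
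classes $a,b,x_i\in H^2(W)$ and $y_i\in H^{2n-4}(W)$ satisfy
\begin{equation}\label{E:system}
 ab=0\,,\qquad ax_i=0\,,\qquad by_i=0\,,\qquad\mbox{and}\qquad
 \sum_ix_iy_i=0\,.
\end{equation}
Choose representing forms, and choose $3$-forms with $d\tau=ab$ and
$d\mu_i=ax_i$. Set
\begin{equation}\label{E:massey}
 I\ :=\ \int_W\ \sum_i(\tau x_i-\mu_ib)\,y_i\,.
\end{equation}

\begin{prop}\label{P:massey}
The number $I$ depends only on the cohomology classes. Suppose that $W$ is
the mapping torus of an orientation-preserving diffeomorphism $\phi$ of a
toric manifold $M$ and that $I\neq0$. Then $\phi$ has infinite order in
$\cE(M)$.
\end{prop}

\begin{proof}
Adding a closed form to $\tau$ or to $\mu_i$ does not change $I$, as
$\sum_ix_iy_i$ and $by_i$ are exact. Any two choices of representing forms
are the restrictions of closed forms on $W\times[0,1]$ to its ends. Choose
$\tau$ and $\mu_i$ on $W\times[0,1]$. The integrand of \eqref{E:massey} is
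closed there, so Stokes' theorem proves the first statement.

If $\phi^r$ is homotopic to the identity for some $r>0$, then the $r$-fold
cyclic cover of $W$ is homotopy equivalent to $S^1\times M$. This gives a
smooth map $S^1\times M\to W$ of degree $\pm r$, and the pulled-back
classes have invariant $\pm rI$. As $M$ has no odd cohomology, every even
class on $S^1\times M$ comes from $M$. We may therefore take all the forms
in \eqref{E:massey} to be pulled back from $M$. The integrand then
vanishes, since its degree exceeds $\dim M$, and so $I=0$.
\end{proof}

\subsection{A loop of symplectic spheres}

Start with a toric manifold of dimension $2n\geq6$. Blow up three vertices
of its polytope, and call the new facets $A$, $A'$, and $D_1$. For
$j=1,\dotsc,n-2$, blow up a vertex lying on $D_1,\dotsc,D_j$ and call the
new facet $D_{j+1}$. By (c), the facets $D_1,\dotsc,D_{j+1}$ again have a
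common vertex. Let $N$ be the toric manifold obtained from these $n+1$
blow-ups. We use the same letters for facets and for their divisors.

The intersection $C:=D_1\cap\dotsb\cap D_{n-1}$ is an invariant two-sphere,
and the three sets $A$, $A'$, and $D_1\cup\dotsb\cup D_{n-1}$ are pairwise
disjoint. Choose Thom forms $a$, $b$, and $d_j$ for $A$, $A'$, and $D_j$
with supports so small that
\begin{equation}\label{E:disjoint}
 ab\ =\ ad_j\ =\ bd_j\ =\ 0
\end{equation}
as forms, and so that $a$ and $b$ vanish near $C$.

Let $F$ be a smooth map from a closed oriented $3$-manifold to $N$ for
which $F^*a$ and $F^*b$ are exact. Choose $\mu$ with $d\mu=F^*a$ and set
\[
 h(F)\ :=\ \int\mu\wedge F^*b\,.
\]
This does not depend on $\mu$, as $F^*b$ is exact. It is a homotopy
invariant of $F$ by Stokes' theorem, as $ab=0$.

We use Gromov's $h$-principle for symplectic embeddings in its parametric
form \cite[3.4.2]{Gr86}, \cite[Theorem~12.1.1]{EM}. A \emph{formal
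embedding} of a closed symplectic manifold $(C,\omega_C)$ in $(N,\omega)$
is a smooth embedding $f$ with $f^*[\omega]=[\omega_C]$, together with a
homotopy of injective bundle maps over $f$ from $df$ to a symplectic bundle
map. The $h$-principle states that if $\dim N\geq\dim C+4$, then a path of
formal embeddings joining two genuine symplectic embeddings is homotopic,
relative to its ends, to a path of embeddings $f_t$ with
$f_t^*\omega=\omega_C$.

\begin{prop}\label{P:loop}
There is a Hamiltonian isotopy $\psi_t$ of $N$ for which $\psi_1$ is the
identity near $C$ and the map $F\colon S^1\times C\to N$ given by
$F(t,x)=\psi_t(x)$ has $h(F)=\pm1$.
\end{prop}

\begin{proof}
The divisors $A$ and $A'$ are projective spaces with normal bundle of
degree $-1$. Take a line in each, join them to a point of $C$, and form
their Whitehead product $S^3\to N$. The pullbacks of $a$ and $b$ are
supported in complementary solid tori, and they are dual to the cores up to
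sign. These cores have linking number one, so this map has $h=\pm1$.
Modify the projection $S^1\times C\to C\subset N$ by inserting this map in
a small ball. As $a$ and $b$ vanish near $C$, we get a loop of maps
$f_t\colon C\to N$, based at the inclusion, with $h=\pm1$.

Since $\dim N\geq6$, general position makes every $f_t$ an embedding. The
space of injective linear maps $\R^2\to\R^{2n}$ and its subspace of
symplectic maps are both $3$-connected. There is thus no obstruction over
$S^1\times C$ to deforming the differentials $df_t$ to symplectic bundle
maps, relative to $t=0$. By the $h$-principle, we may assume that
$f_t^*\omega=\omega|_C$ for all $t$.

As $H^1(C)=0$, the isotopy $f_t$ extends to a Hamiltonian isotopy $\psi_t$
of $N$. Then $\psi_1$ fixes $C$ pointwise and induces a symplectic
automorphism of its normal bundle. The group of such automorphisms is
connected, as the linear symplectic group is connected and has trivial
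$\pi_2$. By the symplectic neighborhood theorem, a further Hamiltonian
isotopy which fixes $C$ pointwise makes $\psi_1$ the identity near $C$.
This does not change the homotopy class of $F$.
\end{proof}

\subsection{Proof of Theorem \ref{T:dense}}

Let $M$ be a toric blow-up of $N$ along $C$, so small that it takes place
in the region where $\psi_1$ is the identity. Write $E$ for the exceptional
divisor and $\pi\colon M\to N$ for a smooth blow-down map. Then $\psi_1$
induces a symplectomorphism $\phi$ of $M$ which is the identity near $E$
and satisfies $\pi\phi=\psi_1\pi$. It fixes $\pi^*H^2(N)$ and the class of
$E$, so by (b) it defines an element of $\cT(M)$.

Let $W$ be its mapping torus, obtained from $[0,1]\times M$ by identifying
$(1,x)$ with $(0,\phi(x))$. Taking $\psi_t$ to be stationary near $t=0$ and
$t=1$, we have a smooth map
\[
 W\ \longrightarrow\ N\,,\qquad (t,x)\ \longmapsto\ \psi_t(\pi(x))\,.
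\]
Use it to pull $a$, $b$, and the $d_j$ back to $W$, and let $e$ be a Thom
form for $S^1\times E\subset W$. By the Wang sequence, restriction to a
fiber identifies the even cohomology of $W$ with $H^*(M)$. In this ring
$ae=be=0$. The proper transforms of $D_1,\dotsc,D_{n-1}$ have empty
intersection, so we also have
\[
 0\ =\ \prod_{j=1}^{n-1}(e-d_j)\ =\ e\cdot e^{n-2}+\sum_{j=1}^{n-1}d_jy_j\,,
\]
where the $y_j$ are homogeneous polynomials of degree $n-2\geq1$ in
$e,d_1,\dotsc,d_{n-1}$. Thus \eqref{E:system} holds with $x_0=e$,
$y_0=e^{n-2}$, and $x_j=d_j$.

By \eqref{E:disjoint}, we may take $\tau=0$ and $\mu_j=0$ for $j\geq1$. On
$S^1\times E$, the map to $N$ is the projection to $S^1\times C$ followed
by $F$. Hence $a$ and $b$ are exact on a tubular neighborhood of
$S^1\times E$ containing the support of $e$. Write $a=d\mu$ there, and take
$\mu_0=\mu e$. The form $\mu b$ is closed, so
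\[
 I\ =\ -\int_W\mu\,b\,e^{n-1}\ =\ \pm\int_{S^1\times E}\mu\,b\,e^{n-2}\,.
\]
As $b$ is exact on $S^1\times E$, we may replace $\mu$ in the last integral
by the pullback of a primitive of $F^*a$. The fibers of
$S^1\times E\to S^1\times C$ are projective spaces $\P^{n-2}$, on which
$e^{n-2}$ has integral $\pm1$. Therefore $I=\pm h(F)=\pm1$, and $\phi$ has
infinite order in $\cE(M)$ by Proposition~\ref{P:massey}. Each of the $n+2$
blow-ups may be taken arbitrarily small. This proves
Theorem~\ref{T:dense}.\hfill\qed

\begin{proof}[Proof of Corollary~$\ref{C:tori}$]
Let $T\subset\Ham(M)$ be the given torus. Its centralizer in $\Symp(M)$ is
connected and has finite index in its normalizer
\cite[Proposition~3.21]{Pi}, so the normalizer has finite image in
$\pi_0\Symp(M)$. Suppose that $\chi\in\Ham(M)$ conjugates $\phi^rT\phi^{-r}$
to $\phi^sT\phi^{-s}$. Then $\phi^{-s}\chi\phi^r$ normalizes $T$, so
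$\phi^{r-s}$ has finite order in $\pi_0\Symp(M)$. Thus $r=s$.
\end{proof}

\section{Products of a sphere and a toric surface}\label{S:ex}

In dimension six, Theorem~\ref{T:detect} shows that no class in $\pi_3(Y)$
is lost once $b_2(Y)\geq3$.

\begin{thm}\label{T:six}
Let $Y$ be a toric four-manifold with second Betti number $r\geq3$, and let
$X$ be a sufficiently small toric blow-up of $Y$ at a fixed point. If the
area of $S^2$ is sufficiently large, then $\cT(S^2\times X)$ has a visible
subgroup isomorphic to
\[
 \pi_3(Y)\ \cong\ \Z^{(r-1)(r+2)/2}\,.
\]
\end{thm}

\begin{proof}
Up to homotopy, $Y$ is a wedge of $r$ two-spheres with one $4$-cell
attached. The group $\pi_3$ of the wedge is the lattice of symmetric
integer matrices of size $r$, and the attaching map is a unimodular matrix
$Q$. As $Q$ is primitive in this lattice, $\pi_3(Y)$ is free of the stated
rank.

Apply Proposition~\ref{P:fibered} to
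$\partial\colon\pi_3(Y)=[S^2,\Omega Y]\to[S^2,G]$, and suppose that
$\alpha\in\pi_3(Y)$ has trivial image in $\cE(S^2\times X)$. Every complex
vector bundle on $S^3$ is trivial, and every class in $\pi_2(Y)$ is
represented by a sphere missing $y_0$. The rational Hurewicz map of a loop
space is injective, so Theorem~\ref{T:detect} shows that the Whitehead
product $[\alpha,v]$ vanishes for all $v\in V:=\pi_2(Y)\otimes\Q$.

The rational homotopy Lie algebra of the wedge is free on $V$. Attaching
the $4$-cell gives
\[
 \pi_3(Y)\otimes\Q\ =\ \mathrm{Sym}^2V/\langle Q\rangle\,,\qquad
 \pi_4(Y)\otimes\Q\ =\
 (\mathrm{Sym}^2V\otimes V)/(\mathrm{Sym}^3V+Q\otimes V)\,,
\]
with the Whitehead product induced by the tensor product. Here we regard
$\mathrm{Sym}^2V\otimes V$ as a space of polynomial one-forms, and
$\mathrm{Sym}^3V$ is embedded by $f\mapsto df$. This subspace expresses the
Jacobi identity.

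Let $A\in\mathrm{Sym}^2V$ represent $\alpha$. For each nonzero $v\in V$
there are a vector $v'\in V$ and a cubic $f$ with
\[
 A\,dv-Q\,dv'\ =\ df\,.
\]
If $v$ and $v'$ were independent, then $f$ would be a polynomial in these
two variables, and $Q=-\partial f/\partial v'$ would have rank at most two.
This is impossible, as $r\geq3$. So $v'$ is a multiple of $v$, the cubic
$f$ is a multiple of $v^3$, and $A$ lies in the span of $Q$ and $v^2$. For
independent $v$ and $w$, the quadrics $Q$, $v^2$, and $w^2$ are linearly
independent. Hence $A$ is a multiple of $Q$, and $\alpha=0$.
\end{proof}

\begin{example}
Let $Y$ correspond to the pentagon cut out of the unit square by
$x_1+x_2\geq\frac12$, so that $r=3$, and blow up the vertex $(1,1)$. The
polytope of $S^2\times X$ is the hexagonal prism
\[
 0\leq x_1,x_2\leq1\,,\qquad \tfrac12\leq x_1+x_2\leq2-\delta\,,\qquad
 0\leq x_3\leq\lambda\,.
\]
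The underlying variety is a toric Fano threefold, the product of $\P^1$
with the del Pezzo surface of degree six. For each sufficiently small
$\delta>0$ and all sufficiently large $\lambda$, its symplectic Torelli
group has a visible subgroup isomorphic to $\Z^5$.
\end{example}

\begin{rmk}
Our constructions all require a small blow-up, so they do not decide
whether $\cT(M)$ can be infinite when $M$ is monotone. They also give no
information about the kernel of $\cT(M)\to\cE(M)$.
\end{rmk}

\end{document}
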